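\documentclass[reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQQ}{\mathscr Q}
\newcommand{\HH}{\mathscr A}
\newcommand{\uHH}{\mathscr H}
\newcommand{\Bas}{\mathcal B}
\newcommand{\Gmax}{G^{\mathrm{max}}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{property}{Property}
\newtheorem*{main}{Theorem \ref{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{notat}[lem]{Notation}

\title[Hard Lefschetz for Invertible Polynomials]{Hard Lefschetz for the Frobenius Algebras of Homogeneous Invertible Polynomials}
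\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Milnor ring of every non-degenerate, homogeneous, invertible polynomial has the strong Lefschetz property, in any degree and any number of variables. This establishes the Lefschetz conjecture for complete intersections for the Jacobian rings of all smooth Delsarte hypersurfaces, including all Klein hypersurfaces. We deduce hard Lefschetz theorems for the unprojected orbifold B-models of these polynomials and for their mirror FJRW rings. We also obtain the property for the general hypersurface of degree $d$ with any prescribed diagonal symmetry group of order prime to $d-1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Landau-Ginzburg mirror symmetry compares two graded Frobenius algebras. The A-model is the FJRW ring \cite{fjr} of a polynomial and a group of its symmetries. The B-model is the orbifolded Milnor ring of the Berglund-H\"ubsch transpose \cite{bh}. Krawitz \cite{krawitz} identified the two when the B-model group is trivial. Francis, Jarvis, Johnson, and Suggs \cite{fjjs} did so for sums of loops and Fermats with any admissible group.

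These algebras stand in for the cohomology ring of a compact K\"ahler manifold, with the Frobenius pairing in the role of Poincar\'e duality. Such a cohomology ring also satisfies the hard Lefschetz theorem. The algebraic counterpart is the following.

\begin{property}\label{property}
Let $A=A_0\oplus\dots\oplus A_s$ be a finite-dimensional graded algebra with $A_s\neq0$. We say that $A$ has the \emph{strong Lefschetz property} if there is an $L\in A_1$ such that
\[
L^{s-2k}:A_k\longrightarrow A_{s-k}
\]
is bijective for every $k\le s/2$.
\end{property}

A conjecture going back to Reid, Roberts, and Roitman \cite{rrr} predicts Property~\ref{property} for every complex Artinian complete intersection generated in degree one. In particular it should hold for the Milnor ring of every smooth projective hypersurface. For Milnor rings even the \emph{weak} Lefschetz property, that each map $L:A_k\to A_{k+1}$ have maximal rank, is an open question \cite[Question 5.1]{bmmn}.

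Stanley \cite{stanley} and Watanabe \cite{watanabe} proved the conjecture for monomial complete intersections. This covers Fermat hypersurfaces, and hence general hypersurfaces. The strong property is also known in two variables and the weak property in three \cite{hmnw}, and the strong property is known for cubic threefolds \cite{bfp}. Recent work on hypersurfaces of arbitrary dimension \cite{bmmn,bp} concerns the weak property in low degrees.

This paper treats the homogeneous polynomials of Berglund-H\"ubsch mirror symmetry, namely those having as many monomials as variables. Their zero loci are the smooth Delsarte hypersurfaces. The best known, after the Fermats, are the Klein hypersurfaces
\[
X_1^{d-1}X_2+X_2^{d-1}X_3+\dots+X_N^{d-1}X_1=0.
\]
We prove the following.

\begin{main}
Let $W$ be a non-degenerate, homogeneous, invertible polynomial of degree $d\ge3$. Then the Milnor ring $\QQQ_W$ has the strong Lefschetz property.
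\end{main}

\begin{remark}
The Jacobian ideals in the theorem are generated by monomials and binomials. If a binomial complete intersection has an initial ideal generated by powers of the variables, as in \cite{kln}, then Property~\ref{property} follows from the monomial case \cite{wiebe}. This does not happen for chains or loops. The Jacobian ideal of a chain contains $X_1^{d-2}X_2$. For a loop we would need $X_{i-1}^{d-1}>X_i^{d-2}X_{i+1}$ for every $i$ modulo $N$, and the product of these inequalities is absurd.
\end{remark}

Instead we remove one variable at a time, using the central simple modules of Harima and Watanabe \cite{hw}. The modules that arise are not in general complete intersections. The main point is to find two families of modules that are closed under this process and into which both loops and chains decompose. The induction closes because we take variables from one end of a chain or from the other, according to the parity of its length.

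The theorem does not settle the conjecture for arbitrary smooth hypersurfaces, and we make no claim about polynomials with unequal weights. Its consequences for the A- and B-models, and for hypersurfaces with symmetry, are given in Section~\ref{sec:conseq}.

\section{Review of the Constructions}

\subsection{Invertible polynomials}
All variables have degree one. A form $W\in\CC[X_1,\dots,X_N]$ of degree $d\ge 3$ is \emph{non-degenerate} if the origin is its only critical point. It is \emph{invertible} if it has exactly $N$ monomials. Throughout the paper we set
\[
a=d-1\ge2\qquad\text{and}\qquad b=\frac{a-1}{2}.
\]

\begin{proposition}[\cite{ks}]\label{atomictypes}
After the variables are rescaled and reordered, a non-degenerate invertible form of degree $a+1$ is a sum, in disjoint sets of variables, of forms of the following types:
\begin{align*}
\text{Fermat: }\quad& X^{a+1},\\
\text{chain: }\quad& X_1^aX_2+\dots+X_{N-1}^aX_N+X_N^{a+1},\\
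\text{loop: }\quad& X_1^aX_2+\dots+X_{N-1}^aX_N+X_N^aX_1.
\end{align*}
Conversely, every such sum is non-degenerate.
\end{proposition}

The \emph{Milnor ring} of a non-degenerate form is
\[
\QQQ_W=\CC[X_1,\dots,X_N]\Big/\Big(\frac{\partial W}{\partial X_1},\dots,\frac{\partial W}{\partial X_N}\Big).
\]
It is a complete intersection of $N$ forms of degree $a$, so it has dimension $a^N$ and top degree $2Nb$.

\begin{notat}
We write
\[
g_i=X_{i-1}^a+aX_i^{a-1}X_{i+1}.
\]
These are the partial derivatives of a loop, and of a chain away from its ends.
\end{notat}

We will use two consequences of these relations repeatedly. If $g_{i+1}=0$, then
\begin{equation}\label{eq:slide}
X_i^aX_{i+1}=-aX_{i+1}^aX_{i+2}.
\end{equation}
If $g_{i+1}=g_{i+3}=\dots=g_{i+2r-1}=0$, then
\begin{equation}\label{eq:cascade}
X_i^a\prod_{j=1}^rX_{i+2j}^{a-1}=(-a)^r\,X_{i+2r}^a\prod_{j=1}^rX_{i+2j-1}^{a-1}.
\end{equation}

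\subsection{Lefschetz modules}
By a \emph{module} we mean a graded module of finite dimension over a polynomial ring.

\begin{defn}
Let $c\in\frac12\ZZ$. A module $M$ is \emph{Lefschetz with center $c$} if there is a linear form $L$ such that $L^{2c-2k}:M_k\to M_{2c-k}$ is bijective for all integers $k\le c$.
\end{defn}

The set of such $L$ is Zariski open, and variables acting as zero may be ignored. The zero module is Lefschetz with any center. A module concentrated in degree $c$ is Lefschetz with center $c$. For $k\ge1$ the modules $\CC[X]/(X^k)$ and $(X)/(X^k)$ are Lefschetz with centers $(k-1)/2$ and $k/2$. Property~\ref{property} for $\QQQ_W$ says that $\QQQ_W$ is Lefschetz with center $Nb$.

The next lemma is standard; see \cite{watanabe} for the second part.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}
\item If a graded submodule $M'\subseteq M$ and the quotient $M/M'$ are Lefschetz with center $c$, then so is $M$.
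\item If $M$ and $M'$ are Lefschetz modules in disjoint sets of variables, with centers $c$ and $c'$, then $M\otimes_\CC M'$ is Lefschetz with center $c+c'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose an $L$ that works for both modules and apply the five lemma. For (2), observe that $L$ works for $M$ exactly when it is the raising operator of an $\mathfrak{sl}_2$-action in which $M_k$ has weight $2(k-c)$. The tensor product of two such actions has raising operator $L+L'$.
\end{proof}

\section{Removing a variable}

\subsection{The associated graded module}
Fix a variable $X$ and put
\[
\gr M=\bigoplus_{j\ge0}X^jM/X^{j+1}M.
\]
This is again a module, graded by the degree inherited from $M$. The variable $X$ maps the $j$th summand to the next one, and the other variables preserve each summand.

\begin{lem}\label{lem:gr}
If $\gr M$ is Lefschetz with center $c$, then so is $M$.
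\end{lem}
\begin{proof}
Choose graded subspaces $M^{(j)}$ with $X^jM=M^{(j)}\oplus X^{j+1}M$, and let $\rho_t$ act on $M^{(j)}$ as $t^j$. Suppose that $\lambda X+L'$ works for $\gr M$, where $L'$ does not involve $X$. The operator
\[
\rho_t\circ(t^{-1}\lambda X+L')\circ\rho_t^{-1}
\]
is polynomial in $t$. Its value at $t=0$ is the action of $\lambda X+L'$ on $\gr M$. Hence $t^{-1}\lambda X+L'$ works for $M$ when $t$ is general.
\end{proof}

\subsection{A criterion}
The following is a version for modules of the criterion in \cite{hw}. We have arranged it so that only upper bounds on the Jordan blocks of $X$ need to be checked.

\begin{proposition}\label{criterion}
Let $M$ be a module, let
\[
0=F_0\subseteq F_1\subseteq\dots\subseteq F_r=M/XM
\]
be graded submodules, and let $k_1,\dots,k_r$ be positive integers, which we call \emph{lengths}. Suppose that
\begin{enumerate}
\item $X^{k_i}v\in X^{k_i+1}M$ whenever the class of $v\in M$ lies in $F_i$;
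\item $\dim M=\sum_i k_i\dim(F_i/F_{i-1})$;
\item $F_i/F_{i-1}$ is Lefschetz with center $c-(k_i-1)/2$.
\end{enumerate}
Then $M$ is Lefschetz with center $c$, and $XM$ is Lefschetz with center $c+\frac12$.
\end{proposition}
\begin{proof}
Let $G_i$ be the submodule of $\gr M$ generated by $F_i$, so that $G_r=\gr M$. By (1) there are surjections of modules
\[
(F_i/F_{i-1})\otimes\CC[X]/(X^{k_i})\longrightarrow G_i/G_{i-1},
\]
where $X$ acts on the second factor and the other variables act on the first. By (2) these are isomorphisms. Condition (3) and Lemma~\ref{lem:basic} now show that $\gr M$ is Lefschetz with center $c$.

The module $\gr(XM)$ consists of the summands of $\gr M$ with $j\ge1$. The submodules $G_i$ and the isomorphisms above respect the index $j$. So $\gr(XM)$ has a filtration with quotients $(F_i/F_{i-1})\otimes(X)/(X^{k_i})$, and it is Lefschetz with center $c+\frac12$. Apply Lemma~\ref{lem:gr} to $M$ and to $XM$.
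\end{proof}

\begin{remark}
It is enough to check (1) on one lift of each generator of $F_i$.
\end{remark}

\section{Truncated chains}

\subsection{Basic setup}
Setting one variable equal to zero in the Milnor ring of a loop gives the same ring as setting the last variable equal to zero in that of a chain. We begin with this ring.

\begin{defn}
For $m\ge0$, the \emph{truncated chain ring} is
\[
D_m=\CC[X_1,\dots,X_m]/(g_1,\dots,g_{m+1}),
\]
where each $X_i$ with $i\notin\{1,\dots,m\}$ is read as zero. We also put
\[
\sigma_m=\prod_{\substack{1\le i\le m\\ i\text{ odd}}}X_i^{a-1},\qquad
\tau_m=\prod_{\substack{1\le i\le m\\ i\text{ even}}}X_i^{a-1},\qquad
\zeta_k=\sigma_{2k-1}X_{2k}.
\]
\end{defn}

Thus $D_0=\CC$ and $D_1=\CC[X_1]/(X_1^a)$. For $m\ge2$ the relations at the two ends are $X_1^{a-1}X_2=0$ and $X_{m-1}^a=X_m^a=0$. For $m\ge1$ we have
\[
D_m/X_mD_m=D_{m-1}\qquad\text{and}\qquad D_m/X_1D_m\cong D_{m-1}.
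\]
The second identification lowers every index by one and sends $\tau_m$ to $\sigma_{m-1}$.

The relation $g_{2k+1}=0$ implies
\begin{equation}\label{eq:zeta}
a\zeta_{k+1}=-X_{2k}^{a-1}\zeta_k.
\end{equation}
Since $g_1=a\zeta_1$, every $\zeta_k$ with $2k\le m$ vanishes in $D_m$. The next lemma is a variant of Kreuzer's basis for the Milnor ring of a chain \cite{kreuzer}, which is described by the Chain Property of \cite{fjjs}. We prove it in the appendix.

\begin{lem}\label{lem:basis}
Let $\Bas_m$ be the set of monomials in $X_1,\dots,X_m$ that have all exponents less than $a$ and are divisible by no $\zeta_k$. Then $\Bas_m$ is a basis of $D_m$. The element $\sigma_m\in\Bas_m$ is annihilated by every variable.
\end{lem}

We can now introduce the two families of modules on which the proof rests.

\begin{defn}
Let $\Db_m=D_m/\CC\sigma_m$ for $m\ge0$, and let $P_m=X_1\Db_m$ for $m\ge1$. Write $\delta_m=\dim\Db_m$.
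\end{defn}

The elements of $\Bas_m$ are the monomials $\mu X_m^j$ with $\mu\in\Bas_{m-1}$ and $0\le j<a$, except that $j$ must be zero when $m$ is even and $\mu=\sigma_{m-1}$. So $\delta_0=0$ and
\begin{equation}\label{eq:delta}
\delta_m=\begin{cases}a\delta_{m-1}&\text{if $m$ is even,}\\ a\delta_{m-1}+a-1&\text{if $m$ is odd.}\end{cases}
\end{equation}
By induction this gives
\begin{equation}\label{eq:deltasum}
\delta_m+\delta_{m-1}=a^m-1\qquad(m\ge1).
\end{equation}

For $m\ge1$ we call the chain of submodules
\begin{equation}\label{eq:filt}
0\subseteq\CC\sigma_m\subseteq X_1D_m\subseteq X_1D_m+\CC\tau_m\subseteq D_m
\end{equation}
the \emph{standard filtration} of $D_m$. Its successive quotients are
\[
\CC\sigma_m,\qquad P_m,\qquad \CC\tau_m,\qquad \Db_{m-1},
\]
the last in the variables $X_2,\dots,X_m$. If $m$ is even, then $\sigma_m$ and $\tau_m$ both have degree $mb$. If $m$ is odd, their degrees are $(m+1)b$ and $(m-1)b$, respectively.

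\subsection{The two families}

\begin{proposition}\label{prop:D}
For $m\ge0$ the module $\Db_m$ is Lefschetz with center $mb-\frac12$.
\end{proposition}
\begin{proof}
We have $\Db_0=0$. For $m\ge1$ we use induction and Proposition~\ref{criterion} with $X=X_m$, recalling that $X_m^a=0$.

If $m$ is even, then $\sigma_m=\sigma_{m-1}$, so $\Db_m/X_m\Db_m=\Db_{m-1}$. Take the filtration with a single step, of length $a$.

If $m$ is odd, then $\sigma_m=X_m^{a-1}\sigma_{m-1}$, so $\Db_m/X_m\Db_m=D_{m-1}$. Take the filtration $0\subseteq\CC\sigma_{m-1}\subseteq D_{m-1}$, with lengths $a-1$ and $a$.

In both cases condition (1) is clear and condition (2) is \eqref{eq:delta}. Condition (3) holds because $\Db_{m-1}$ has center $(m-1)b-\frac12$ and, for odd $m$, the element $\sigma_{m-1}$ has degree $(m-1)b$.
\end{proof}

\begin{proposition}\label{prop:P}
For $m\ge1$ the module $P_m$ is Lefschetz with center $mb$.
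\end{proposition}
\begin{proof}
The module $P_1=(X_1)/(X_1^{a-1})$ has center $b$. Let $m\ge2$, and assume the result for $m-1$.

Suppose first that $m$ is even. We remove the last variable. Consider the exact sequence
\[
0\longrightarrow P_m\longrightarrow\Db_m\longrightarrow D_m/X_1D_m\longrightarrow0
\]
over the ring $T=\CC[X_m]/(X_m^a)$. The right-hand term is a truncated chain ring in an odd number of variables, the last of which is $X_m$. Our description of the bases shows that the middle and right-hand terms are both free over $T$. Thus the sequence splits over $T$, the module $P_m$ is free over $T$, and
\[
P_m/X_mP_m=\ker\big(\Db_{m-1}\to D_{m-1}/X_1D_{m-1}\big)=P_{m-1}.
\]
Proposition~\ref{criterion}, with a single step of length $a$, gives the result.

Suppose now that $m$ is odd. We remove the first variable, applying Proposition~\ref{criterion} to $M=\Db_m$ with $X=X_1$ and $c=mb-\frac12$. The quotient $M/X_1M$ is $D_{m-1}$ in the variables $X_2,\dots,X_m$. Give it the standard filtration, with lengths
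\[
(a-1,\ a-1,\ a-1,\ 2a-1).
\]
The third submodule $F_3$ is generated by $X_2$ and $X_3^{a-1}X_5^{a-1}\cdots X_m^{a-1}$. Multiplying these by $X_1^{a-1}$ gives $\zeta_1$ and $\sigma_m$, both of which vanish in $M$. Also,
\[
X_1^{2a-1}=-aX_1^{a-1}X_2^{a-1}X_3=0.
\]
This proves (1). Condition (2) follows from \eqref{eq:delta}:
\[
(a-1)(\delta_{m-1}+1)+a\delta_{m-2}=a\delta_{m-1}+a-1=\delta_m.
\]
Since $m-1$ is even, the first three quotients are Lefschetz with the same center, $(m-1)b=c-(a-2)/2$. The fourth is $\Db_{m-2}$, which has center $c-(a-1)$ by Proposition~\ref{prop:D}. This proves (3). We conclude that $P_m=X_1M$ is Lefschetz with center $c+\frac12=mb$.
\end{proof}

\section{The Lefschetz property}

We treat the atomic types first and then their sums.

\subsection{Chains}

\begin{proposition}\label{prop:chain}
If $W$ is a Fermat or a chain in $N$ variables, then $\QQQ_W$ is Lefschetz with center $Nb$.
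\end{proposition}
\begin{proof}
For a Fermat the ring is $\CC[X]/(X^a)$, so assume that $m=N-1\ge1$. The partial derivatives of $W$ are $g_1,\dots,g_m$, with $X_0=0$, together with $X_m^a+(a+1)X_N^a$. Therefore $\QQQ_W/X_N\QQQ_W=D_m$. We apply Proposition~\ref{criterion} with $X=X_N$ and the filtration $0\subseteq\CC\sigma_m\subseteq D_m$. The lengths are
\[
(1,\ a+1)\quad\text{if $m$ is odd,}\qquad\qquad(a,\ a+1)\quad\text{if $m$ is even.}
\]

Since $X_1^aX_2=0$, Equation~\eqref{eq:slide} gives $X_m^aX_N=0$, and hence $X_N^{a+1}=0$. By \eqref{eq:zeta}, every $\zeta_k$ with $2k\le N$ vanishes in $\QQQ_W$. If $m$ is odd, then $X_N\sigma_m=\zeta_{N/2}=0$. If $m$ is even, then
\[
(a+1)X_N^a\sigma_m=-X_m^a\sigma_m=-X_m^{a-1}\zeta_{m/2}=0.
\]
This proves (1).

By \eqref{eq:delta} and \eqref{eq:deltasum}, the number $(a+1)\delta_m$ equals $a^N-1$ for odd $m$ and $a^N-a$ for even $m$. This proves (2).

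Finally, $\Db_m$ has center $mb-\frac12=Nb-\frac a2$. The degree of $\sigma_m$ is $Nb$ for odd $m$ and $Nb-\frac{a-1}2$ for even $m$. This proves (3).
\end{proof}

\subsection{Loops}

\begin{proposition}\label{prop:loop}
If $W$ is a loop in $N\ge2$ variables, then $\QQQ_W$ is Lefschetz with center $Nb$.
\end{proposition}
\begin{proof}
Let $m=N-1$, and label the variables $X_0,\dots,X_m$, with indices taken modulo $N$. The partial derivatives are $g_0,\dots,g_m$, so $\QQQ_W/X_0\QQQ_W=D_m$. We apply Proposition~\ref{criterion} with $X=X_0$ and the standard filtration \eqref{eq:filt}. The table gives the lengths we assign, together with the centers of the quotients. The centers of $P_m$ and $\Db_{m-1}$ come from Propositions~\ref{prop:P} and~\ref{prop:D}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|cccc}
&&\CC\sigma_m&P_m&\CC\tau_m&\Db_{m-1}\\ \hline
m\text{ even}&\text{length}&a&a&a&2a\\
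&\text{center}&mb&mb&mb&(m-1)b-\frac12\\ \hline
m\text{ odd}&\text{length}&1&a&2a-1&2a\\
&\text{center}&(m+1)b&mb&(m-1)b&(m-1)b-\frac12
\end{array}
\]
Each length $k$ is paired with the center $Nb-(k-1)/2$, so (3) holds.

In both cases the lengths of $\sigma_m$ and $\tau_m$ add up to $2a$. By \eqref{eq:deltasum}, the sum in (2) is therefore
\[
a\dim D_m+a\delta_{m-1}=a(\delta_m+1+\delta_{m-1})=a^N,
\]
as required.

It remains to check (1). Applying \eqref{eq:slide} all the way around the loop gives $X_0^aX_1=(-a)^NX_0^aX_1$. Thus
\begin{equation}\label{eq:loopzero}
X_0^aX_1=0\qquad\text{and}\qquad X_0^{2a}=-aX_0^aX_1^{a-1}X_2=0.
\end{equation}
This proves (1) for the submodules $X_1D_m$ and $D_m$.

If $m$ is even, we need only show that $X_0^a\tau_m=0$. Apply \eqref{eq:cascade}, then $g_0=0$, and then \eqref{eq:cascade} again:
\[
X_0^a\tau_m=(-a)^{m/2}X_m^a\sigma_m=(-a)^{m/2+1}X_0^{a-1}X_1\sigma_m=(-a)^NX_0^a\tau_m.
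\]
So this element vanishes.

If $m$ is odd, then \eqref{eq:cascade} and $g_m=0$ give
\[
X_0^a\tau_m=(-a)^{N/2}X_0\sigma_m.
\]
Since $a\ge2$, it follows that $X_0\sigma_m\in X_0^2\QQQ_W$. It also follows that $X_0^{2a-1}\tau_m$ is a multiple of $X_0^a\sigma_m$, which vanishes by \eqref{eq:loopzero}. These are the two remaining instances of (1).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{mainthm}
Let $W$ be a non-degenerate, homogeneous, invertible polynomial of degree $d\ge3$. Then the Milnor ring $\QQQ_W$ has the strong Lefschetz property.
\end{theorem}
\begin{proof}
By Proposition~\ref{atomictypes}, the ring $\QQQ_W$ is a tensor product of Milnor rings of Fermats, chains, and loops. Apply Propositions~\ref{prop:chain} and~\ref{prop:loop} and Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Consequences}\label{sec:conseq}

\subsection{The B-model}
Let $W$ be as in Theorem~\ref{mainthm}, and let $G$ be a group of diagonal symmetries of $W$. For $g\in G$, let $W_g$ be the restriction of $W$ to the $N_g$ variables fixed by $g$. The unprojected state space of \cite{krawitz,fjjs} is
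\[
\uHH_{W,G}=\bigoplus_{g\in G}\QQQ_{W_g}.
\]
It is a module over the untwisted sector $\QQQ_W$ by restriction. We place the generator of the $g$-sector in degree $(N-N_g)b$. This is the total B-model degree, scaled so that the variables have degree one. Degrees may now be half-integers.

\begin{cor}
For a general linear form $L$ and every $k\in\frac12\ZZ$ with $k\le Nb$, the map
\[
L^{2Nb-2k}:(\uHH_{W,G})_k\longrightarrow(\uHH_{W,G})_{2Nb-k}
\]
is bijective.
\end{cor}
\begin{proof}
If $g$ fixes $X_i$ and the monomial $X_i^aX_{i+1}$ occurs in $W$, then $g$ fixes $X_{i+1}$. So $g$ fixes a final segment of each chain, and all or none of each loop. Thus $W_g$ is again a sum of atomic types. By Theorem~\ref{mainthm}, the ring $\QQQ_{W_g}$ is Lefschetz with center $N_gb$, and the shift moves this center to $Nb$.
\end{proof}

Let $Z\subset\PP^{N-1}$ be the hypersurface $W=0$, with $N\ge3$. For $p+q=N-2$, the residue map identifies $H^{p,q}_{\mathrm{prim}}(Z)$ with $(\QQQ_W)_{(q+1)d-N}$. Under this identification, the first-order deformation $W+\varepsilon F$ acts as multiplication by $F$, up to non-zero constants \cite{cg}. Taking $F=L^d$ in Theorem~\ref{mainthm} gives the following.

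\begin{cor}
Every smooth Delsarte hypersurface $Z$ of degree at least three and positive dimension has a first-order deformation $\xi$ such that all the Yukawa couplings
\[
\xi^{p-q}:H^{p,q}_{\mathrm{prim}}(Z)\longrightarrow H^{q,p}_{\mathrm{prim}}(Z),\qquad p\ge q,\quad p+q=\dim Z,
\]
are isomorphisms.
\end{cor}

\subsection{The A-model}
Let $W$ now be a non-degenerate, quasi-homogeneous, invertible polynomial, all of whose weights are less than $\frac12$. Its transpose $W\tr$ is obtained by transposing the exponent matrix. Krawitz \cite{krawitz} proved that the FJRW ring $\HH_{W,\Gmax}$ for the maximal diagonal symmetry group is isomorphic to $\QQQ_{W\tr}$ as a graded ring.

\begin{cor}
If $W\tr$ is homogeneous, then $\HH_{W,\Gmax}$, graded so that its generators have degree one, has the strong Lefschetz property.
\end{cor}

\subsection{Hypersurfaces with symmetry}
A family of hypersurfaces with a given symmetry need not contain a Fermat, so the theorem of Stanley and Watanabe does not apply to it. Loops take the place of the Fermat.

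\begin{cor}
Let $G\subset(\CC^*)^N$ be a finite group of order prime to $d-1$, and suppose that some $G$-invariant form of degree $d\ge3$ is non-degenerate. Then the Milnor ring of a general $G$-invariant form of degree $d$ has the strong Lefschetz property.
\end{cor}
\begin{proof}
Let $\chi_i$ be the character by which $G$ acts on $X_i$, and let $n(\chi)$ be the number of $i$ with $\chi_i=\chi$. Take a non-degenerate invariant form $W$, and set all variables of character other than $\chi$ equal to zero. Then $\partial W/\partial X_j$ vanishes identically unless $\chi_j=\chi^{-a}$. Non-degeneracy therefore forces $n(\chi^{-a})\ge n(\chi)$.

The map $\chi\mapsto\chi^{-a}$ permutes the characters of $G$, so equality holds for every $\chi$. Hence there is a permutation $\pi$ of $\{1,\dots,N\}$ with $\chi_{\pi(i)}=\chi_i^{-a}$. The form $\sum_iX_i^aX_{\pi(i)}$ is invariant and is a sum of Fermats and loops, so Theorem~\ref{mainthm} applies to it. The Milnor rings form a graded vector bundle over the irreducible variety of non-degenerate invariant forms, and Property~\ref{property} is an open condition on this variety.
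\end{proof}

\section{Appendix: A basis for truncated chains}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
The cases $m\le1$ are clear, so let $m\ge2$. Put
\[
E=\CC[X_1,\dots,X_m]/(g_2,\dots,g_{m+1}),
\]
so that $D_m=E/\zeta_1E$. The relations of $E$ are
\begin{equation}\label{eq:rewrite}
X_i^a=-aX_{i+1}^{a-1}X_{i+2}\quad(i\le m-2),\qquad X_{m-1}^a=X_m^a=0.
\end{equation}
In the lexicographic order with $X_1>\dots>X_m$, their leading terms are the pairwise coprime monomials $X_i^a$. So the monomials with all exponents less than $a$, which we call \emph{reduced}, form a basis of $E$. By \eqref{eq:slide}, we have $X_i^aX_{i+1}=0$ in $E$ for all $i<m$.

Let $K\subseteq E$ be the span of the reduced monomials divisible by some $\zeta_k$. By \eqref{eq:zeta} we have $K\subseteq\zeta_1E$. For the opposite inclusion, we show by induction on the lexicographic order that every monomial $\mu$ divisible by some $\zeta_k$ lies in $K$. This is clear if $\mu$ is reduced or is zero in $E$. We may therefore assume that $X_i^a$ divides $\mu$ for some $i\le m-2$. There are three cases.
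\begin{enumerate}
\item If $i>2k$, then \eqref{eq:rewrite} replaces $\mu$ by a scalar multiple of a smaller monomial that is still divisible by $\zeta_k$.
\item If $i=2j\le2k$, then \eqref{eq:rewrite} replaces $\mu$ by a scalar multiple of a smaller monomial divisible by $\zeta_{j+1}$.
\item If $i<2k$ is odd, then \eqref{eq:cascade}, with $i+2r=2k-1$, shows that $\mu$ is a multiple of $X_{2k-1}^aX_{2k}=0$.
\end{enumerate}
Thus $K=\zeta_1E$, and $\Bas_m$ is a basis of $D_m$.

Finally, consider $X_i\sigma_m$. If $i$ is even, it is divisible by $\zeta_{i/2}$. If $i$ is odd, then \eqref{eq:cascade} shows that it is a multiple of $X_e^a$, where $e\in\{m-1,m\}$ is the largest odd index. In both cases it vanishes in $D_m$.
\end{proof}

\end{document}
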